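\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definitions}
\newtheorem{rem}[teo]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Young's inequality and an exact min-max principle\\ for $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ando's version of Young's inequality gives, for matrices $a,b$ and conjugate exponents $p,q$, a unitary $u$ such that
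$$
u|ab^*|u^*\le \frac1p|a|^p+\frac1q|b|^q .
$$
Farenick and Manjegani asked for an analogue in finite factors. We prove that for any two elements of any $C^*$-algebra there is $c$ in the algebra with $c^*c=|ab^*|$ and $cc^*\le \frac1p|a|^p+\frac1q|b|^q$, even with a remainder term. Thus the inequality holds with a partial isometry in every von Neumann algebra, and with a unitary in every finite one. This follows from a general principle: for positive $x,h$, there is $c$ with $c^*c=x$ and $cc^*\le h$ if and only if $g(t)^*(h-t)g(t)\ge x-t$ for some smooth function $g$ of $t>0$. The same principle carries inequalities of Drury, Thompson, Bourin and Aujla--Bourin to all $C^*$-algebras, with no error term.
\end{abstract}

\section{Introduction}

For $p,q>1$ with $1/p+1/q=1$, Young's inequality bounds the product of two nonnegative numbers $\alpha,\beta$ by $\frac1p\alpha^p+\frac1q\beta^q$. T. Ando \cite{ando} showed that the bound persists for each singular value of a product of matrices (the case $p=2$ is due to R. Bhatia and F. Kittaneh \cite{bk}). After matching eigenvectors, this says that
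\begin{equation}\label{young}
u|ab^*|u^*\le \frac1p|a|^p+\frac1q|b|^q
\end{equation}
for some unitary $u$. J. Erlijman, D. R. Farenick and R. Zeng \cite{efz} obtained (\ref{young}) for compact operators, with a partial isometry defined on the closure of the range of $|ab^*|$, and G. Larotonda \cite{lar} settled the case of equality.

\medskip

In semi-finite von Neumann algebras, the inequality between $s$-numbers was proved by Farenick and S. M. Manjegani \cite{fm}; see \cite{lar2} for the case of equality. For a finite factor they deduced that $|ab^*|\le\Phi(\frac1p|a|^p+\frac1q|b|^q)$ for a doubly stochastic map $\Phi$, and they asked, after Theorem 2.5 of \cite{fm}, whether $\Phi$ can be an automorphism.

This cannot be decided by looking at $s$-numbers. In a finite factor, an inequality between the $s$-numbers of $x,h\ge0$ gives $uxu^*\le h+\eps$ for a unitary depending on $\eps>0$ \cite[Lemma 3.3]{bh}, and the $\eps$ is needed. For instance, let $x,h$ have the same distribution, with only one of them generating a maximal abelian subalgebra. Then $uxu^*\le h$ would force $uxu^*=h$ by taking traces, which is impossible. The same error term appears in the known infinite dimensional versions of other matrix inequalities \cite{bh,bl}, and in the triangle inequality for $C^*$-algebras of C. Akemann, J. Anderson and G. Pedersen \cite{aap}. In a general $C^*$-algebra, moreover, there are neither $s$-numbers nor spectral projections to work with.

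\medskip

For positive elements $x,h$ of a $C^*$-algebra $\A$, write
$$
x\lesssim h\quad\textit{if there is $c\in\A$ such that }\ c^*c=x\ \textit{ and }\ cc^*\le h .
$$
For compact operators this means that $\lambda_k(x)\le\lambda_k(h)$ for all $k$, where $\lambda_k$ are the eigenvalues in decreasing order. We prove (Theorem \ref{minmax}) that in every $C^*$-algebra, $x\lesssim h$ if and only if there is a smooth function $g$, with values in the unitization, such that
\begin{equation}\label{cert}
g(t)^*(h-t)g(t)\ge x-t
\end{equation}
for all $t>0$. No invertibility and no bound is required of $g$. For matrices and a fixed $t$, (\ref{cert}) is the usual min-max argument: $g(t)$ carries the positive subspace of $x-t$ to a subspace where $h-t$ is positive. So a min-max argument whose test subspaces depend smoothly on the level yields an exact operator inequality.

From this we derive (Theorem \ref{main}) that, in every $C^*$-algebra,
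$$
|ab^*|\lesssim \frac1p|a|^p+\frac1q|b|^q-\kappa\,(|a|^p-|b|^q)^2
$$
with an explicit $\kappa>0$. This answers the question of Farenick and Manjegani, with an inner automorphism and in all finite von Neumann algebras. It contains the inequalities of \cite{ando,efz,fm} quoted above, and the remainder gives the equality theorem of \cite{lar}. Other inequalities are treated in Theorem \ref{others}.

\section{Young's inequality for $C^*$-algebras}

Let $\B$ be a unital $C^*$-algebra, faithfully represented on a Hilbert space $\HH$. Smooth means $C^\infty$ for the norm. The real variable is $t$, which is often omitted from the notation, and a dot is the derivative with respect to a parameter $s$. We write $m^{-*}=(m^*)^{-1}$.

We start with the rules for division by $y-t$.

\begin{lem}\label{div}
Let $y,\tilde y\in\B$ be self-adjoint and let $F:\R\to\B$ be smooth.
\begin{enumerate}
\item There are a unique $\xi\in\B$ and a unique continuous $G$ with $F=\xi+(y-t)G$. The function $G$ is smooth, and if $y,F$ depend smoothly on a parameter, so do $\xi,G$. We put $\ell_y(F)=\xi$.
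\item The map $\ell_y$ is right $\B$-linear, and $\ell_y(\varphi F)=\varphi(y)\ell_y(F)=\ell_y(\varphi(y)F)$ for smooth scalar functions $\varphi$.
\item There are unique $\alpha,\beta\in\B$ and a unique continuous $\mu$ with $F=\alpha+t\beta+(\tilde y-t)\mu(y-t)$, and $\mu$ is smooth. If $\tilde y=y$ and $F=F^*$, then $\alpha,\beta,\mu$ are self-adjoint.
\item If $F(t)(y-t)=(\tilde y-t)E(t)$ with $E$ smooth, then $\ell_{\tilde y}(F)=\ell_y(E^*)^*$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Suppose that $\xi+(y-t)G=0$. Cut $[-\|y\|,\|y\|]$ into $n$ equal intervals, with spectral projections $e_i$. Evaluating at a point of the $i$-th interval gives $\|e_i\xi\|\le C/n$, hence $\|\xi\|^2\le\sum\|e_i\xi\|^2\le C^2/n$ and $\xi=0$. Now the range of $G(t)$ lies in $\ker(y-t)$. Thus $G(t)^*G(t')=0$ for $t\ne t'$, and $G=0$ by continuity.

Existence is clear if $F$ vanishes near $\sigma(y)$, so let $F$ have compact support. We use the almost analytic extension of Dyn'kin and Helffer--Sj\"ostrand. Fix a real $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and for $k\ge3$ put $\tilde F(t+iv)=\vartheta(v)\sum_{j\le k}F^{(j)}(t)(iv)^j/j!$. By the Cauchy--Pompeiu formula, $\omega_F=-\pi^{-1}\bar\partial\tilde F$ satisfies
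\begin{equation}\label{hs}
F(t)=\int_{\mathbb C}\frac{\omega_F(z)}{z-t}\,dA(z),\qquad \|\omega_F(z)\|\le C_k\|F\|_{C^{k+1}}|\operatorname{Im}z|^k .
\end{equation}
We can take $\xi=\int(z-y)^{-1}\omega_F\,dA$ and $G(t)=-\int(z-t)^{-1}(z-y)^{-1}\omega_F\,dA$. By uniqueness these do not depend on $k$, and large $k$ gives any prescribed number of derivatives in $t$ and in the parameter.

2. Use $\varphi(t)=\varphi(y)+(y-t)\varphi_1(t)$, where $\varphi_1(t)=-\int_0^1\varphi'(ry+(1-r)t)\,dr$.

3. Apply 1., and then the adjoint of 1. to $G$. For uniqueness do the same, after writing $\alpha+t\beta=(\alpha+\tilde y\beta)-(\tilde y-t)\beta$.

4. Dividing $F$ on the left and $E$ on the right, we find that $\ell_{\tilde y}(F)(y-t)-(\tilde y-t)\ell_y(E^*)^*$ has the form $(\tilde y-t)\mu(y-t)$. By 3., its coefficient of $t$ is zero.
\end{proof}

\subsection{Positive functions}

The next lemma replaces a positive function by a positive constant, up to an infinitesimal congruence of $y-t$. The proof uses a storage function, as in the Kalman--Yakubovich--Popov lemma (see Willems \cite{wil}). The point is to find it inside $\B$, and not only in its weak closure.

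\begin{lem}\label{pos}
Let $y=y^*\in\B$, let $D:\R\to\B$ be smooth with $D\ge0$, and let $\chi\in C_c^\infty(\R)$ be real with $\chi D=D$. There are $0\le P\in\B$ and a smooth $w:\R\to\B$ such that
\begin{equation}\label{Pw}
D=P+(y-t)w+w^*(y-t),
\end{equation}
and such that $\ell_y(PG+w^*F)=0$ whenever $F=\xi+(y-t)G$, with $G$ smooth and $\chi F=0$.
\end{lem}
\begin{proof}
By Lemma \ref{div}.3 we can write
$$
D=d+(y-t)n+n(y-t)+(y-t)\mu(y-t)
$$
with $d,n\in\B$ and $\mu(t)$ self-adjoint. Since $D$ has compact support, $\mu$ is bounded; let $M=1+\sup\|\mu\|$. For $\eta\in H^1([0,\infty),\HH)$ with bounded support put $\nabla\eta=y\eta+i\eta'$ and
$$
Q(\eta)=\int_0^\infty \Big(\ip{d\eta}{\eta}+2\operatorname{Re}\ip{n\eta}{\nabla\eta}+M\|\nabla\eta\|^2\Big)d\tau .
$$
The Fourier transform turns $\nabla$ into $y-t$, so $D\ge 0$ and Plancherel's theorem give
\begin{equation}\label{coer}
Q(\eta)\ge\|\nabla\eta\|_2^2\qquad\textit{if }\eta(0)=0 .
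\end{equation}
Note that $\|\nabla\eta\|=\|(e^{-i\tau y}\eta)'\|$ pointwise, so that $\|\eta\|_{L^2(0,T)}\le T\|\nabla\eta\|_2$ if $\eta(0)=0$. For general $\eta$, apply this and (\ref{coer}) to $\eta-(1-\tau)_+\eta(0)$. The cross terms live on $[0,1]$, and we obtain the first of the inequalities
\begin{equation}\label{hardy}
Q(\eta)\ge\tfrac12\|\nabla\eta\|_2^2-C\|\eta(0)\|^2,\qquad
\int_0^\infty\frac{\|\eta\|^2}{(1+\tau)^2}\,d\tau\le 2\|\eta(0)\|^2+8\|\nabla\eta\|_2^2 .
\end{equation}
The second one follows from Hardy's inequality for $e^{-i\tau y}\eta-\eta(0)$.

For $T\ge1$ define a self-adjoint operator $v_T$ by
$$
\ip{v_T\eta_0}{\eta_0}=\min\{Q(\eta):\ \eta(0)=\eta_0,\ \eta=0\text{ on }[T,\infty)\}.
$$
To see that it exists and belongs to $\B$, let $W=\{\varphi\in H^1(0,T):\varphi(T)=0\}$ with norm $\|\varphi'\|_2$, so that $W=\mathbb C(1-\tau/T)\oplus H_0^1(0,T)$. On $W\otimes\HH$ the form $Q$ is given by an element of the spatial $C^*$-tensor product $B(W)\otimes\B$. Its corner on $H^1_0\otimes\HH$ is positive and invertible by (\ref{coer}). Up to a scalar factor, $v_T$ is the Schur complement of this corner, and therefore $v_T\in\B$.

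The $v_T$ decrease with $T$, and we claim that they converge in norm. Let $1\le S\le T$ and let $\eta$ be the minimizer for $v_T$ and a unit vector $\eta_0$. Since $Q(\eta)\le\|v_1\|$, the integral in (\ref{hardy}) is bounded independently of $T$ and $\eta_0$. Put
$$
\theta(\tau)=\frac\pi2\min\Big\{1,\frac{\log(1+\tau)}{\log(1+S)}\Big\}.
$$
Expanding, we get the IMS localization formula
$$
Q(\eta\cos\theta)+Q(\eta\sin\theta)=Q(\eta)+M\int_0^\infty(\theta')^2\|\eta\|^2d\tau .
$$
Here $Q(\eta\sin\theta)\ge0$ by (\ref{coer}), and $\eta\cos\theta$ is admissible for $v_S$. Hence $0\le v_S-v_T\le C'/\log^2(1+S)$, and $v_T\to v\in\B$.

Next, follow the path $e^{i\tau y}\eta_0$, which is annihilated by $\nabla$, up to time $\eps$, and continue with a minimizer. This shows that
$$
v_{T+\eps}\le\int_0^\eps e^{-i\tau y}d\,e^{i\tau y}\,d\tau+e^{-i\eps y}v_Te^{i\eps y}.
$$
Letting $T\to\infty$ and differentiating at $\eps=0$ gives $P_0:=d-i(yv-vy)\ge0$. Thus (\ref{Pw}) holds for $P_0$ and $w_0=iv+n+\frac12\mu(y-t)$.

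It remains to localize. Write $\chi(t)=\chi(y)+(y-t)\chi_1$ with $\chi_1=\chi_1^*$, as in the proof of Lemma \ref{div}.2. Since $D=\chi^2D$, (\ref{Pw}) also holds for
$$
P=\chi(y)P_0\chi(y),\qquad w=\chi(t)^2w_0+\tfrac12\chi_1P_0\,(\chi(t)+\chi(y)).
$$
Let $\chi F=0$. By Lemma \ref{div}.2, $\ell_y(w^*F)=\frac12\ell_y(\chi(y)P_0\chi_1F)=0$, and also $\chi(y)\xi=0$. It follows that $(y-t)\chi(t)\chi(y)G=0$, hence $\chi(t)\chi(y)G=0$ by uniqueness, and $\ell_y(PG)=\ell_y(P_0\chi(t)\chi(y)G)=0$.
\end{proof}

\subsection{Regular functions}

\begin{defi}
Let $\Omega$ be an open interval. A smooth self-adjoint $L:\Omega\to\B$ is \textbf{regular} if for each $t\in\Omega$ there is $C>0$ with
\begin{equation}\label{reg}
L'(t)\le CL(t)^2-C^{-1}.
\end{equation}
A \textbf{chart} for $L$ on an open interval $J\subset\Omega$ is an identity $L=m^*(y-t)m$ on $J$, where $y=y^*\in\B$ and $m$ is smooth with invertible values.
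\end{defi}

The constant $C$ can always be increased. It can be chosen uniformly on compact sets, where (\ref{reg}) is therefore stable under $C^1$-small perturbations. A function is regular wherever it has a chart, because with $e=m^{-1}m'$ we have $L'=-m^*m+Le+e^*L\le CL^2-m^*m+C^{-1}e^*e$.

Condition (\ref{reg}) says that the spectrum of $L$ is of definite type. For such functions, factorization theorems go back to Virozub and Matsaev \cite{vm} and Markus and Matsaev \cite{mm}, and linearizations were studied by Langer, Markus and Matsaev \cite{lmm}. Charts are also close to Dencker's symmetric preparation theorem for matrix functions \cite{den}. This subsection adapts those ideas to $C^*$-algebras, with direct proofs.

\begin{lem}\label{pert}
There is an absolute constant $\eps_0>0$ with the following property. Let $x=x^*\in\B$. Let $R_s$, $s\in[0,1]$, be a smooth family of self-adjoint functions supported in $[-1,1]$, with $\|R_s\|_{C^4}<\eps_0$. Then $x-t+R_s$ has a chart on $\R$ which depends smoothly on $s$.
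\end{lem}
\begin{proof}
Write $R=R_s$. For self-adjoint $\alpha,\beta$ with $\|\alpha\|+\|\beta\|\le\frac12$ put $\Lambda(t)=x-t+\alpha+t\beta$, $N=1-\beta$ and $r_z=\Lambda(z)^{-1}$. Whatever $x$ is, $\|r_z\|\le2/|\operatorname{Im}z|$. From (\ref{hs}) and $\Lambda(t)=\Lambda(z)+(z-t)N$ we get $R=\hat\alpha+t\hat\beta+\Lambda\mu\Lambda$, where
$$
\mu(t)=\int\frac{r_z\omega_Rr_z}{z-t}\,dA,\qquad
\hat\alpha+t\hat\beta=-\int\big(Nr_z\omega_R+\omega_Rr_zN+(z-t)Nr_z\omega_Rr_zN\big)dA .
$$
We have $\Lambda=N^{1/2}(y-t)N^{1/2}$ with $y=N^{-1/2}(x+\alpha)N^{-1/2}$. So Lemma \ref{div}.3 shows that $\hat\alpha,\hat\beta,\mu$ are self-adjoint and independent of the order $k$ in (\ref{hs}). In particular they are smooth in $\alpha,\beta,s,t$.

Taking $k=3$, we see that the map $(\alpha,\beta)\mapsto(\hat\alpha,\hat\beta)$ and its Lipschitz constant are bounded by an absolute constant times $\|R\|_{C^4}$. The same is true, uniformly in $t\in\R$, of
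$$
\mu(t)\Lambda(t)=\int r_z\omega_R\big((z-t)^{-1}+r_zN\big)dA .
$$
For small $\eps_0$ we thus have $\|\mu\Lambda\|\le\frac12$, and the map is a strict contraction with an interior fixed point, which is smooth in $s$ by the implicit function theorem. At the fixed point,
$$
x-t+R=\Lambda+\Lambda\mu\Lambda=m^*(y-t)m,\qquad m=N^{1/2}(1+\mu\Lambda)^{1/2},
$$
where the last square root is given by the binomial series.
\end{proof}

\begin{coro}\label{charts}
Let $L$ be regular and $t_0\in\Omega$. For each small $\delta>0$ there is $\eps>0$ such that the following holds, with $J=(t_0-\delta/2,t_0+\delta/2)$. Let $\tilde L,D$ be smooth and self-adjoint, with $D$ compactly supported in $J$, and let $\tilde L-L$ and $D$ have $C^4$ norm less than $\eps$ on $[t_0-\delta,t_0+\delta]$. Then there is a smooth family of charts $M_s=m_s^*(y_s-t)m_s$ on $\R$, $s\in[0,1]$, such that
\begin{equation}\label{model}
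M_s=M_0+sD\ \textit{ on }\R,\qquad M_0=\tilde L\ \textit{ on }J.
\end{equation}
In particular, $L$ has a chart near each point.
\end{coro}
\begin{proof}
Assume that $t_0=0$. With $C$ as in (\ref{reg}), let
$$
e(t)=\exp(-CtL(0)/2)\,\big(CL(0)^2-L'(0)\big)^{-1/2}.
$$
Then $e^*Le=x-t+O(t^2)$ for some $x=x^*$. With $\vartheta$ as in Lemma \ref{div}, put
$$
R_s(t)=\delta^{-1}\vartheta(t)\big[(e^*(\tilde L+sD)e)(\delta t)-x+\delta t\big].
$$
When $\tilde L=L$ and $D=0$, its $C^4$ norm is $O(\delta)$. So $\|R_s\|_{C^4}<\eps_0$ if first $\delta$ and then $\eps$ are small. Lemma \ref{pert}, applied to $x/\delta$, gives charts for $M_s=e^{-*}\big(x-t+\delta R_s(t/\delta)\big)e^{-1}$, and these functions satisfy (\ref{model}).
\end{proof}

Let $\D=C_c^\infty(\Omega,\B)$, a right $\B$-module. Its elements are extended by zero to $\R$.

\begin{lem}\label{form}
Each regular $L$ determines a $\B$-valued semi-inner product $\ip{\cdot}{\cdot}_L$ on $\D$ such that:
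\begin{enumerate}
\item $\ip fk_L=\ell_y(m^{-*}f)^*\,\ell_y(m^{-*}k)$ if $f,k$ are supported in the interval of a chart $m^*(y-t)m$.
\item $\ip{\varphi f}k_L=\ip f{\varphi k}_L$ for real smooth $\varphi$.
\item $\ip fk_L$ depends only on the values of $L,f,k$ near $\supp f\cap\supp k$.
\item If $L$ is invertible on $\supp f$, then $f$ is \textbf{null}, that is, $\ip ff_L=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We first check that 1. does not depend on the chart. Let $\tilde m^*(\tilde y-t)\tilde m$ be a second chart on the same interval $J$, and write $jf=\ell_y(m^{-*}f)$, $\tilde\jmath f=\ell_{\tilde y}(\tilde m^{-*}f)$. Let $e=\tilde mm^{-1}$, and let $\chi\in C_c^\infty(J)$ be real and equal to $1$ on the supports of $f,k$. On the whole line,
$$
\chi e^{-*}(y-t)=(\tilde y-t)\chi e .
$$
Multiplying $m^{-*}f=jf+(y-t)G$ by $\chi e^{-*}$ we get $\tilde\jmath f=V\,jf$, where $V=\ell_{\tilde y}(\chi e^{-*})$. Symmetrically, $jk=\ell_y(\chi e^*)\,\tilde\jmath k$, and $\ell_y(\chi e^*)=V^*$ by Lemma \ref{div}.4. Hence $(\tilde\jmath f)^*\tilde\jmath k=(jf)^*V^*\tilde\jmath k=(jf)^*jk$.

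For general $f,k$, choose finitely many real smooth $\varphi_i$, each compactly supported in a chart, with $\sum\varphi_i^2=1$ on both supports, and set $\ip fk_L=\sum\ip{\varphi_if}{\varphi_ik}_L$. Within a chart, 2. is a consequence of Lemma \ref{div}.2. Multiplying two such families, we see that the definition does not depend on the $\varphi_i$, and 1. and 2. follow.

By 2., functions with disjoint supports are orthogonal. So $\ip fk_L=\ip{\varphi f}{\varphi k}_L$ for any cutoff $\varphi$ equal to $1$ near $\supp f\cap\supp k$, which gives 3. In 4. we can write $f=Lk$ with $k\in\D$, and then $m^{-*}\varphi_if=(y-t)m\varphi_ik$ is annihilated by $\ell_y$.
\end{proof}

By the Cauchy--Schwarz inequality, a null function is orthogonal to all of $\D$.

\subsection{Comparison}

We now show that when $L$ increases, so does the operator of multiplication by $t$.

\begin{defi}
Let $L_0,L_1$ be regular on $\Omega$ and let $O\subset\Omega$ be open. A \textbf{transport} from $L_0$ to $L_1$ is a right $\B$-linear map $U:\D\to\D$ which is onto modulo null functions and satisfies
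\begin{equation}\label{transp}
\ip{Uf}{Uk}_{L_1}=\ip fk_{L_0},\qquad \ip{Uf}{tUf}_{L_1}\ge\ip f{tf}_{L_0}.
\end{equation}
It acts \textbf{inside} $O$ if $Uf=f$ for every $f$ that vanishes on $O$.
\end{defi}

A composition of transports inside $O$ is again a transport inside $O$.

\begin{lem}\label{step}
Let $L_0$ and $L_1=L_0+D$ be regular, where $D\ge0$ has compact support in an open interval $J\subset\Omega$. Suppose that there is a smooth family of charts $M_s=m_s^*(y_s-t)m_s$ on $\R$ satisfying (\ref{model}) with $\tilde L=L_0$. Then there is a transport from $L_0$ to $L_1$ inside $J$.
\end{lem}
\begin{proof}
Choose real $\chi,\psi\in C_c^\infty(J)$ with $\chi D=D$ and $\psi=1$ near $\supp\chi$. Apply Lemma \ref{pos} in the $C^*$-algebra $C([0,1],\B)$ to $y=(y_s)$ and to the function $m^{-*}Dm^{-1}$. This gives $P_s\ge0$ and $w_s$, continuous in $s$. On the other hand, with $n=\dot mm^{-1}$, differentiation of $M_s$ gives $m^{-*}Dm^{-1}=\dot y+(y-t)n+n^*(y-t)$. Therefore
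\begin{equation}\label{ydot}
\dot y=P+(y-t)(w-n)+(w-n)^*(y-t).
\end{equation}
Write $w-n=\gamma+\mu(y-t)$, where $\gamma=\ell_y((w-n)^*)^*\in C([0,1],\B)$. The uniqueness in Lemma \ref{div}.3 gives $\gamma^*=-\gamma$ and $\dot y=P+y\gamma-\gamma y$. The solution of $\dot u=u\gamma$, $u_0=1$, is a path of unitaries in $\B$, and the derivative of $uyu^*$ is $uPu^*\ge0$. Thus
\begin{equation}\label{mono}
u_1y_1u_1^*\ge y_0 .
\end{equation}

For $f\in C_c^\infty(\R,\B)$ put $j_sf=\ell_{y_s}(m_s^{-*}f)$. We claim that
\begin{equation}\label{far}
u_1\,j_1f=j_0f\qquad\textit{if }\chi f=0 .
\end{equation}
Let $F=m^{-*}f=\xi+(y-t)G$, so that $\xi=j_sf$. Since $\dot F=-n^*F$, we have $\dot\xi=-\ell_y(n^*F+\dot yG)$. By (\ref{ydot}), $\ell_y(\dot yG)=\ell_y\big(PG+(w-n)^*(F-\xi)\big)$. Hence
$$
\dot\xi=-\ell_y(PG+w^*F)+\gamma^*\xi=-\gamma\xi
$$
by Lemma \ref{pos}. So $u\xi$ is constant, which is (\ref{far}).

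Now define
$$
Uf=f+\psi m_1^*\,\Delta f,\qquad \Delta f=u_1^*j_0f-j_1f\in\B .
$$
By (\ref{far}), $Uf=f$ if $f$ vanishes on $J$. If $k\in C_c^\infty(\R,\B)$ vanishes near $\supp\chi$, then (\ref{far}) and Lemma \ref{form}.3 give
$$
(j_1k)^*\Delta f=\ip kf_{M_0}-\ip kf_{M_1}=0 .
$$
Take $k=(1-\psi)\varphi m_1^*$, with $\varphi$ a cutoff equal to $1$ on $\sigma(y_1)$. Then $j_1k=1-\psi(y_1)$, so $\psi(y_1)\Delta f=\Delta f$ and
$$
j_1Uf=u_1^*j_0f .
$$
Together with (\ref{mono}), this proves (\ref{transp}) for $M_0,M_1$.

To pass to $L_0,L_1$, we check that for $i=0,1$ the difference $\ip{Uf}{t^iUk}_{L_1}-\ip f{t^ik}_{L_0}$ is unchanged when $L$ is replaced by $M$. Let $\psi_1\in C_c^\infty(J)$ equal $1$ near $\supp\psi$, and split $t^i=\psi_1t^i+(1-\psi_1)t^i$. By Lemma \ref{form}.3, the terms with $\psi_1$ are the same for $L$ and $M$, and the terms with $1-\psi_1$ cancel in both cases.

Finally let $U'f=f+\psi m_0^*(u_1j_1f-j_0f)$. As before, $j_0U'f=u_1j_1f$. Then $UU'f-f$ is supported in $J$ and is annihilated by $j_1$, so it is null for $L_1$.
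\end{proof}

\begin{prop}\label{path}
Let $L_s$, $s\in[0,1]$, be a smooth family of regular functions with $\dot L_s\ge0$. Suppose that it is independent of $s$ outside a compact subset $I$ of an open set $O\subset\Omega$. Then there is a transport from $L_0$ to $L_1$ inside $O$.
\end{prop}
\begin{proof}
Fix $s_0$. Cover $I$ with finitely many intervals $J_i\subset O$ given by Corollary \ref{charts} for $L_{s_0}$, and take $0\le\varphi_i\in C_c^\infty(J_i)$ with $\sum\varphi_i=1$ on $I$. For $s<s'$, go from $L_s$ to $L_{s'}$ by adding the functions $D_i=\varphi_i(L_{s'}-L_s)\ge0$ one at a time. If $s,s'$ are close to $s_0$, the $D_i$ are $C^4$-small. The intermediate functions are then $C^4$-close to $L_{s_0}$ and equal to it outside $I$, hence regular. So Corollary \ref{charts} and Lemma \ref{step} apply to each step, and we get a transport from $L_s$ to $L_{s'}$ inside $O$. The compactness of $[0,1]$ finishes the proof.
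\end{proof}

\subsection{The min-max principle}

For a $C^*$-algebra $\A$, let $\tilde\A$ be $\A$ if it has a unit, and its unitization otherwise.

\begin{rem}\label{corner}
If $0\le x,h\in\A$ and $x\oplus0\lesssim h\oplus0$ in $M_2(\tilde\A)$, then $x\lesssim h$ in $\A$. Indeed, the matrix that implements the relation has zero second column and zero second row, and its remaining entry $c$ lies in $\A$ because $c^*c=x$.
\end{rem}

\begin{teo}\label{minmax}
Let $x,h$ be positive elements of a $C^*$-algebra $\A$, and let $\|h\|<T\le\infty$. The following are equivalent:
\begin{enumerate}
\item There is $c\in\A$ with $c^*c=x$ and $cc^*\le h$.
\item There is a smooth $g:(0,T)\to\tilde\A$ with $g(t)^*(h-t)g(t)\ge x-t$ for all $t\in(0,T)$.
\end{enumerate}
If $\A$ is unital and 2. holds with $x$ and all $g(t)$ invertible, then $uxu^*\le h$ for a unitary $u\in\A$.
\end{teo}
\begin{proof}
For $1\Rightarrow2$ take $g(t)=t^{-1/2}c$, since $c^*(h-t)c\ge x(x-t)\ge t(x-t)$. For the converse let $\Omega=(0,T)$. Letting $t$ decrease to $\|h\|$ in 2., we see that $\|x\|\le\|h\|$.

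\medskip

\textbf{Case of invertible $g$.} Let $\B=\tilde\A$, $L_0=x-t$, $L_1=g^*(h-t)g$ and $D=L_1-L_0\ge0$. The segment from $L_0$ to $L_1$ need not consist of regular functions, so we switch from one to the other across a narrow moving window.

Choose a locally bounded $C=C(t)\ge1$ such that (\ref{reg}) holds for $L_0$ and $L_1$, and $\|D\|\le C$. Fix a smooth $\theta$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\theta'>0$ in between. For $\eps>0$, $\theta'$ is bounded away from zero on the compact set where $\theta(1-\theta)\ge\eps$. Hence there is a smooth increasing bijection $K:\Omega\to\R$ with derivative so large that
$$
C(t)^2\,\theta(r)(1-\theta(r))-K'(t)\theta'(r)\le\tfrac12C(t)^{-2}\qquad(t\in\Omega,\ r\in\R).
$$
For $s\in\R$ put $\Lambda_s=L_0+\sigma D$, where $\sigma(t)=\theta(s-K(t))$. We have
$$
(1-\sigma)L_0^2+\sigma L_1^2=\Lambda_s^2+\sigma(1-\sigma)D^2
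$$
and $D^2\le CD$. Therefore
$$
\Lambda_s'\le C\Lambda_s^2-C^{-1}+\big(C^2\sigma(1-\sigma)+\sigma'\big)D\le C\Lambda_s^2-(2C)^{-1},
$$
and $\Lambda_s$ is regular. It increases with $s$, and it equals $L_0$ where $K\ge s$ and $L_1$ where $K\le s-1$. By Proposition \ref{path}, for each $n\in\mathbb Z$ there is a transport $U_n$ from $\Lambda_n$ to $\Lambda_{n+1}$ inside $\{K<n+2\}$.

Fix $N$ so large that $\Lambda_N=L_1$ on $(0,t_1)$ for some $t_1>\|h\|$. On $(\|h\|,T)$ the functions $\Lambda_N\le L_1$ are both negative and invertible. By Lemma \ref{form}, $\Lambda_N$ and $L_1$ have the same semi-inner product. Thus $W_n=U_{N-1}\cdots U_n$ is a transport from $\Lambda_n$ to $L_1$. For given $f\in\D$, the function $W_nf$ is independent of $n$ once $n$ is so negative that $K>n+1$ on $\supp f$, and then $\Lambda_n=L_0$ near $\supp f$. For such $n$ put $Vf=\ell_h(g^{-*}W_nf)$. The map $V:\D\to\B$ is linear and
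\begin{equation}\label{isom}
(Vf)^*\,Vf=\ell_x(f)^*\ell_x(f).
\end{equation}

Let $\varphi\in C_c^\infty(\Omega)$ be real with $\varphi(t)^2<t$ on $\Omega$, and let $n$ be as above for $f=\varphi$. For every $k\in\D$, Lemma \ref{form} gives $\ip\varphi k_{\Lambda_n}=\ell_x(\varphi k)$, and so
$$
\ip k\varphi_{\Lambda_n}\ip\varphi k_{\Lambda_n}=\ip{\varphi k}{\varphi k}_{\Lambda_n}\le\ip k{tk}_{\Lambda_n},
$$
because $t-\varphi^2$ has a smooth square root. Since $W_n$ satisfies (\ref{transp}) and is onto modulo null functions, it follows that
$$
\ip k{W_n\varphi}_{L_1}\ip{W_n\varphi}k_{L_1}\le\ip k{tk}_{L_1}\qquad(k\in\D).
$$
Take $k=\psi g^*$, where $0\le\psi\le1$ is a cutoff equal to $1$ on $\supp W_n\varphi$. We obtain $(V\varphi)(V\varphi)^*\le h\psi(h)^2\le h$, while $(V\varphi)^*V\varphi=\varphi(x)^2$ by (\ref{isom}). Now let $\varphi\to\sqrt t$ uniformly on $[0,\|x\|]$. By (\ref{isom}), $V\varphi$ converges in norm to some $c$, with $c^*c=x$ and $cc^*\le h$. The first relation shows that $c\in\A$.

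Suppose in addition that $x\ge\eps>0$. All $\Lambda_s$ and $L_1$ are then positive and invertible on $(0,\eps)$. So $h\ge\eps$, and for very negative $n$ the functions $\Lambda_n$ and $L_0$ have the same semi-inner product. The maps $f\mapsto\ell_x(f)$ and $f\mapsto\ell_h(g^{-*}f)$ identify $\D$, modulo the respective null functions, with $\B$. Hence $W_n$ induces a surjective right module map of $\B$ which preserves the inner product. This is left multiplication by a unitary $u$, and (\ref{transp}) says that $u^*hu\ge x$.

\medskip

\textbf{General case.} Let $\delta=\delta(t)=\frac12(t+\|h\|)^{-1}$, so that $\delta\|x-t\|$ and $\delta\|h-t\|$ are at most $\frac12$. We claim that $r=g^*g+\delta(x-t)^2$ is invertible for each $t$. Otherwise some state $\omega$ vanishes on some $r(t_0)$. Then $\omega(x)=t_0$ and $\omega(g(t)^*g(t))=O(|t-t_0|^2)$. Applying $\omega$ to 2. gives $t_0-t\le O(|t-t_0|^2)$, which is false as $t$ increases to $t_0$.

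For vectors $\xi,\eta$ put $\zeta=g\xi-\eta$. By 2.,
$$
\ip{(x-t)\xi}\xi\le\ip{(h-t)(\eta+\zeta)}{\eta+\zeta}\le\ip{(h-t)\eta}\eta+\delta\|(h-t)\eta\|^2+2\delta^{-1}\|\zeta\|^2 .
$$
Also, since $gr^{-1}g^*\le1$, completing the square gives
$$
\|\zeta\|^2+\delta\|(x-t)\xi\|^2\ge\|r^{1/2}\xi-r^{-1/2}g^*\eta\|^2 .
$$
Subtracting the second inequality from the first, we get $m_0^*((x\oplus0)-t)m_0\le m_1^*((h\oplus0)-t)m_1$, where
\begin{align*}
m_0(\xi,\eta)&=\big((1-\delta(x-t))^{1/2}\xi,\ \ t^{-1/2}(1+2\delta^{-1})^{1/2}(g\xi-\eta)\big),\\
m_1(\xi,\eta)&=\big((1+\delta(h-t))^{1/2}\eta,\ \ t^{-1/2}(r^{1/2}\xi-r^{-1/2}g^*\eta)\big).
\end{align*}
Both are smooth functions with invertible values in $M_2(\tilde\A)$. The previous case, applied to $m_1m_0^{-1}$, gives $x\oplus0\lesssim h\oplus0$, and Remark \ref{corner} concludes the proof.
\end{proof}

\begin{rem}\label{trans}
The relation $\lesssim$ is transitive, as one sees by multiplying the functions $g$. If $d=\nu|d|$ is the polar decomposition of $d\in\A$ in a faithful representation, then $c=\nu|d|^{1/2}$ belongs to $\A$, with $c^*c=|d|$ and $cc^*=|d^*|$. So $|d|\lesssim|d^*|$, and $\nu$ is a unitary of $\A$ if $d$ is invertible.
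\end{rem}

\subsection{Inequality}

We can now prove Young's inequality. The function $g$ below encodes the test subspaces of Ando's proof \cite{ando}; the estimates on compressions are replaced by tangent line inequalities.

\begin{teo}\label{main}
Let $a,b$ be elements of a $C^*$-algebra $\A$, not both zero, and let $p>1$, $1/p+1/q=1$. Put $\varrho=\max\{\|a\|^p,\|b\|^q\}$ and
$$
h_0=\frac1p|a|^p+\frac1q|b|^q-\kappa\,(|a|^p-|b|^q)^2,\qquad \kappa=\frac1{64\,\varrho\max\{p,q\}^2}.
$$
\begin{enumerate}
\item There is $c\in\A$ with $c^*c=|ab^*|$ and $cc^*\le h_0$.
\item If $\A$ is a von Neumann algebra, then $u|ab^*|u^*\le h_0$ for a partial isometry $u\in\A$ such that $u^*u$ is the support projection of $|ab^*|$.
\item If $\A$ is a finite von Neumann algebra, or if $\A$ is unital and $a,b$ are invertible, then $u|ab^*|u^*\le h_0$ for a unitary $u\in\A$.
\end{enumerate}
\end{teo}
\begin{proof}
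By Remark \ref{trans} we may exchange $a$ and $b$, and so assume that $p\le2\le q$. For the same reason we may work with $x=|ba^*|$. Let $A=|a|^p$, $B=|b|^q$, $h=\frac1pA+\frac1qB$ and $\delta=1/(8\varrho)$, so that $\kappa=\delta/(8q^2)$. Since $(A-B)^2\le2\varrho(A+B)\le2\varrho q\,h$, we have $0\le h_0\le h\le\varrho$. Let $0<t<2\varrho$.

By convexity, $(v^{q/2}-1)/q\ge(v-1)/2$ for $v\ge0$. Taking $v=t^{-2/q}|b|^2$, we get
\begin{equation}\label{yb}
a\,\frac{B-t}q\,a^*\ge\frac t2\big(t^{-2/q}x^2-aa^*\big).
\end{equation}
For $0<v\le\varrho/t$ we have
$$
\frac{v-1}p-\frac{1-v^{-2/p}}2\ \ge\ \frac{v-1-\log v}p\ \ge\ \frac{(v-1)^2}{2p\max\{1,v\}}\ \ge\ \delta t(v-1)^2 .
$$
Put $v=\alpha^p/t$ and multiply by $t\alpha^2$. The resulting inequality also holds at $\alpha=0$. Since $a\varphi(|a|)a^*=|a^*|^2\varphi(|a^*|)$ for continuous $\varphi$, it gives
\begin{equation}\label{ya}
a\Big(\frac{A-t}p-\delta(A-t)^2\Big)a^*\ge\frac t2\big(aa^*-t^{2/p}\big).
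\end{equation}
Adding (\ref{yb}) and (\ref{ya}),
$$
a\big(h-t-\delta(A-t)^2\big)a^*\ge\tfrac12t^{1-2/q}(x^2-t^2).
$$
Now $A-h_0=\frac1q(A-B)\big(1+q\kappa(A-B)\big)$ and $q\kappa\|A-B\|\le\frac12$. Hence
$$
\delta(A-t)^2+\delta(h_0-t)^2\ge\frac\delta2(A-h_0)^2\ge\frac\delta{8q^2}(A-B)^2=h-h_0,
$$
and therefore
$$
a\big(h_0-t+\delta(h_0-t)^2\big)a^*\ge\tfrac12t^{1-2/q}(x^2-t^2).
$$
As $\delta\|h_0-t\|\le\frac14$, the function
$$
g(t)=\sqrt2\;t^{1/q-1/2}\,\big(1+\delta(h_0-t)\big)^{1/2}\,a^*\,(x+t)^{-1/2}
$$
is smooth on $(0,2\varrho)$, and it satisfies $g^*(h_0-t)g\ge x-t$. Theorem \ref{minmax} gives 1., and also 3. for invertible $a,b$.

In a von Neumann algebra, the polar decomposition $c=u|ab^*|^{1/2}$ gives $cc^*=u|ab^*|u^*$, which proves 2. If the algebra is finite, $u$ extends to a unitary, and the extension does not change $u|ab^*|u^*$.
\end{proof}

\begin{rem}
Item 3. answers the question of Farenick and Manjegani, with $\Phi=u^*(\cdot)u$. Some hypothesis is needed in 3.: if $a=b$ is the adjoint of a non-unitary isometry, then $|ab^*|=1$ while $h_0$ is a proper projection.
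\end{rem}

\subsection{Equality}

The remainder in Theorem \ref{main} accounts for the case of equality, and we recover the theorem of Larotonda \cite{lar}.

\begin{coro}
Let $a,b$ be compact operators and $h=\frac1p|a|^p+\frac1q|b|^q$. If $\lambda_k(|ab^*|)=\lambda_k(h)$ for every $k$, then $|a|^p=|b|^q$.
\end{coro}
\begin{proof}
We may assume that $h\neq0$. With $c$ as in Theorem \ref{main}, $y=cc^*\le h$ has the same nonzero eigenvalues as $h$. If $e$ is the spectral projection of $y$ for $(\eps,\infty)$, Ky Fan's maximum principle gives $\operatorname{Tr}e(h-y)\le0$, so $(h-y)e=0$ for each $\eps>0$. Thus $h$ is the orthogonal sum of $y$ and $h-y$, and comparing multiplicities gives $h=y$. Since $h-y\ge\kappa(|a|^p-|b|^q)^2$, the claim follows.
\end{proof}

\subsection{Final remarks: other inequalities}

For matrices, item 1. below is Drury's solution \cite{dru} of a problem of Bhatia and Kittaneh. Item 2. is Thompson's triangle inequality, which is proved in \cite{aap} with isometries for von Neumann algebras, and with unitaries and an $\eps$ for unital $C^*$-algebras. Item 3. is Weyl's monotonicity; for Hilbert space operators and the exponential function, the statement with a unitary is due to Kosaki \cite{kos}. Items 4. and 5. are the inequalities of Bourin (see \cite[Theorem 2.1]{bl}) and of Aujla and Bourin \cite{ab}. Their infinite dimensional versions in \cite{bl,bh} carry an $\eps$, but they do not need our smoothness assumption.

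\begin{teo}\label{others}
Let $\A$ be a $C^*$-algebra and $a,b\in\A$. Let $f$ be continuous on $[0,\infty)$ with $f(0)=0$, and smooth on $(0,\infty)$ with $f'>0$.
\begin{enumerate}
\item If $a,b\ge0$, then $|ab|^{1/2}\lesssim\frac12(a+b)$.
\item $|a+b|=x_1+x_2$ with $x_1\lesssim|a|$ and $x_2\lesssim|b|$.
\item If $0\le a\le b$, then $f(a)\lesssim f(b)$. If moreover $\A$ is unital and $a$ is invertible, then $uf(a)u^*\le f(b)$ for a unitary $u\in\A$.
\item If $f$ is convex, $a\ge0$, and $\Phi$ is a unital positive linear map from a unital $\A$ to another $C^*$-algebra, then $f(\Phi(a))\lesssim\Phi(f(a))$.
\item If $f$ is concave and $a,b\ge0$, then $f(a+b)=x_1+x_2$ with $x_1\lesssim f(a)$ and $x_2\lesssim f(b)$.
\end{enumerate}
\end{teo}
\begin{proof}
1. As in \cite{bk,dru}, we pass to $2\times2$ matrices. Let $H=\frac12r^*r$, where $r$ is the row $(a^{1/2},b^{1/2})$, so that $H\lesssim\frac12(a+b)\oplus0$. With $d=a^{1/2}\oplus b^{1/2}$,
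$$
2d(H-t)d=\begin{pmatrix}a^2-2ta&ab\\ ba&b^2-2tb\end{pmatrix}\ge\begin{pmatrix}-t^2&ab\\ ba&-t^2\end{pmatrix}=:Y .
$$
If $x=|ab|^{1/2}$ and $w$ is the column with entries $t^{-2}ab$ and $1$, then $w^*Yw=t^{-2}(x^4-t^4)$. Let $g$ have first column $\sqrt2\,t\,dw\,[(x+t)(x^2+t^2)]^{-1/2}$ and second column zero. Then $g^*(H-t)g\ge(x\oplus0)-t$. Apply Theorem \ref{minmax} and Remarks \ref{corner} and \ref{trans}.

2. We recall Pedersen's decomposition \cite[Section 1.4]{ped}. Let $s=s_1+s_2$ with $s_i\ge0$, and consider the contractions $z_{i,n}=s_i^{1/2}(s+1/n)^{-1/2}$, which satisfy $z_{i,n}sz_{i,n}^*\le s_i$. For $d$ in the closed right ideal generated by $s$, the limits $d_i=\lim_nz_{i,n}d$ exist, and $d^*d=d_1^*d_1+d_2^*d_2$. This applies when $dd^*\le s$, and then $d_id_i^*\le s_i$.

Next, if $y\le s$ with $y$ self-adjoint and $s\ge0$, then $y_+\lesssim s$. Indeed, $g=(1+y_-/t)^{-1/2}$ satisfies $g(s-t)g\ge g(y-t)g=y_+-t$.

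For $a=\nu|a|$ let
$$
X(a)=\begin{pmatrix}0&a\\ a^*&0\end{pmatrix},\qquad e=\frac1{\sqrt2}\begin{pmatrix}\nu|a|^{1/2}&0\\ |a|^{1/2}&0\end{pmatrix}.
$$
Then $ee^*=X(a)_+$ and $e^*e=|a|\oplus0$. Hence $|a+b|\oplus0\lesssim X(a+b)_+\lesssim X(a)_++X(b)_+$. Pedersen's decomposition writes $|a+b|\oplus0$ as the sum of $x_1\oplus0\lesssim X(a)_+\lesssim|a|\oplus0$ and $x_2\oplus0\lesssim X(b)_+\lesssim|b|\oplus0$.

3. The quotient $(f(v)-f(\tau))/(v-\tau)$ is positive on $[0,\infty)\times(0,\infty)$, and all its derivatives in $\tau$ are continuous there. So for $y\ge0$ there is a smooth function $e_y(\tau)$, with positive invertible values, such that $f(y)-f(\tau)=e_y(y-\tau)e_y$. Put $t=f(\tau)$, and apply Theorem \ref{minmax} with $T=\sup f$ and $g=e_b^{-1}e_a$.

4. By convexity, $\Phi(f(a))-f(\tau)\ge f'(\tau)(\Phi(a)-\tau)$. Take $g=f'(\tau)^{-1/2}e_{\Phi(a)}$.

5. Following the splitting in \cite{ab}, apply Pedersen's decomposition to $s_1=a$, $s_2=b$ and $d=f(s)^{1/2}$, and put $x_i=d_i^*d_i$. By concavity, $f(s)\le f(\tau)-\tau f'(\tau)+f'(\tau)s$, where $f(\tau)-\tau f'(\tau)\ge0$. Therefore $d_1d_1^*=\lim_nz_{1,n}f(s)z_{1,n}^*$ satisfies $d_1d_1^*-f(\tau)\le f'(\tau)(a-\tau)$. With $g=f'(\tau)^{1/2}e_a^{-1}$ we obtain $x_1\lesssim d_1d_1^*\lesssim f(a)$, and likewise for $x_2$.
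\end{proof}

In a finite von Neumann algebra all these relations are implemented by unitaries. For instance, 5. gives $f(a+b)\le uf(a)u^*+vf(b)v^*$.

\medskip

\textit{We do not know whether a unitary can be used in (\ref{young}) for all positive $a,b$ in an infinite von Neumann algebra.}

\end{document}
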